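\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\VB}{V\!\! B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pf}{\noindent\textbf{Proof:}\quad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the structure theorem for the\\
baby-monster vertex operator superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
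We give a short proof of the theorem of H\"ohn and Yamauchi that the even part
of the baby-monster vertex operator superalgebra has automorphism group $\B$,
three irreducible modules and the Ising fusion rules. We count the modules by
means of a Virasoro frame and one relation in $\SL_2(\Z)$, obtain the fusion
rules by comparing lengths, and extend automorphisms to the moonshine module by
adjusting two scalars. Neither the theory of tensor products of modules nor the
Verlinde formula is used.
\end{abstract}

\section{Introduction}

The moonshine vertex operator algebra (VOA) $V^\natural$ of \cite{FLM} arises
from the Leech lattice VOA by a $\Z_2$-orbifold construction: one takes the
fixed points of an involution and adjoins the integral weight part of the
twisted module. Its automorphism group is the Monster $\M$, whose
2A-involutions can be described by the Virasoro algebra as follows.

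Write $L_h=L(1/2,h)$ for the irreducible Virasoro module of central charge $1/2$
and highest weight $h$. An \emph{Ising vector} of a VOA $V$ is a conformal
vector $e\in V_2$ generating a copy of $L_0$. It gives a decomposition
$$
  V=V_e(0)\oplus V_e(1/2)\oplus V_e(1/16),\qquad V_e(h)=L_h\otimes T_e(h),
$$
where $T_e(0)$ is the commutant of $L_0$ and each $T_e(h)$ is a $T_e(0)$-module.
Put $V^+=V_e(0)\oplus V_e(1/2)$ and $V^-=V_e(1/16)$. The \emph{Miyamoto
involution} $\tau_e\in\aut(V)$ acts as $\pm1$ on $V^\pm$, and
$\sigma_e\in\aut(V^+)$ acts as $1$ on $V_e(0)$ and as $-1$ on $V_e(1/2)$
\cite{M1}. For $V=V^\natural$ the $\tau_e$ are exactly the 2A-involutions, and
their centralizers are double covers of the baby-monster group $\B$. In this
case we write
$$
  \VB^0=T_e(0),\qquad \VB^1=T_e(1/2),\qquad \VB_T=T_e(1/16).
$$
H\"ohn \cite{Ho1} showed that $\VB=\VB^0\oplus\VB^1$ is a vertex operator
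superalgebra (SVOA), the \emph{baby-monster SVOA}.

Our purpose is to give a simpler proof of the main theorem of Yamauchi \cite{Y}
on $\VB$. We deduce it from the following statement, whose terms are recalled in
Section \ref{sec:frame}.

\begin{introthm}\label{A}
Let $V$ be a framed VOA whose structure codes satisfy $D=S^\perp$, and let $e$
be a member of the frame, with stabilizer $C_{\aut(V)}(e)$.
\\
(i) $T_e(0)$, $T_e(1/2)$, $T_e(1/16)$ is a complete list of inequivalent
irreducible $T_e(0)$-modules.
\\
(ii) The correspondence $L_h\mapsto T_e(h)$ preserves the fusion rules.
\\
(iii) Restriction induces an isomorphism
$C_{\aut(V)}(e)/\la\tau_e\ra\simeq\aut(T_e(0))$.
\end{introthm}

Taking $V=V^\natural$ gives the main theorem.

\begin{introthm}[\cite{Y}; part (1) also \cite{Ho2}]\label{B}
\mbox{}\\
(1) $\aut(\VB^0)\simeq\B$ and $\aut(\VB)\simeq2\times\B$.
\\
(2) Up to isomorphism, the irreducible $\VB^0$-modules are the three modules
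$\VB^0$, $\VB^1$ and $\VB_T$.
\\
(3) They satisfy
$$
  \VB^1\times\VB^1=\VB^0,\quad \VB^1\times\VB_T=\VB_T,\quad
  \VB_T\times\VB_T=\VB^0+\VB^1.
$$
\end{introthm}

We also recover the consequences drawn in \cite{Y}. The last one was conjectured
by Tuite \cite{Tu}.

\begin{introcor}\label{C1}
The automorphism $\sigma_e$ of $(V^\natural)^+$ does not extend to $V^\natural$.
\end{introcor}

\begin{introcor}\label{C2}
Over $L_0\otimes\VB^0$, the irreducible $\tau_e$-twisted $V^\natural$-module is
$$
  (L_{1/2}\otimes\VB^0)\oplus(L_0\otimes\VB^1)\oplus(L_{1/16}\otimes\VB_T).
$$
\end{introcor}

\begin{introcor}\label{C3}
The $\Z_2$-orbifold of $V^\natural$ by a 2A-involution exists and is isomorphic
to $V^\natural$.
\end{introcor}

Let us compare the available proofs. H\"ohn \cite{Ho2} proves (1) by finding the
automorphism group of the algebra $\VB^0_2$ from the group theory of $\B$, and
then showing by computations with codes that $\VB^0_2$ generates $\VB^0$.
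Yamauchi \cite{Y} uses the associativity of fusion products, the theory of
simple current extensions, the symmetries of the Hamming code VOA and the
uniqueness of the twisted module. Today (2) and (3) also follow from general
theorems on commutants, due to Krauel and Miyamoto \cite{KM} and Lin \cite{Lin};
see also \cite{CKM}, and \cite{HM} for self-dual SVOAs. That route passes
through the construction of vertex tensor categories and Huang's proofs of the
Verlinde formula and of rigidity \cite{H1,H2}.

We need none of these tools. Besides formal properties of intertwining operators
and the Ising fusion rules, the proof of Theorem \ref{A} quotes only the
regularity of framed VOAs \cite{DGH} and Zhu's theorem \cite{Z}. Both \cite{Y}
and the categorical route also need regularity of the commutant and modular
invariance. Our main point is that the $S$-matrix never has to be examined. The
frame shows that all irreducible modules other than $T_e(0)$ and $T_e(1/2)$ give
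the same eigenvalue of the $T$-matrix, and a relation in $\SL_2(\Z)$ forces this
eigenvalue to be simple.

Section 2 collects the known results we use. Theorem \ref{A} is proved in
Section 3, and Theorem \ref{B} and the corollaries in Section 4.

\section{Intertwining operators and framed VOA}

We work over $\C$, and all modules are ordinary modules.

\subsection{Intertwining operators}

Let $A$ be a simple VOA. We write $\NN_{M,N}^W$ for the dimension of the space
of intertwining operators of type $M\times N\to W$. The symbol $M\times N$ on
its own denotes the formal sum $\sum_W\NN_{M,N}^W W$ over the irreducible
modules $W$. For irreducible modules we have $A\times M=M$, and
$\NN_{M,N}^{W'}$ is symmetric in $M,N,W$, where $W'$ is the contragredient
module \cite[Sections 5.4, 5.5]{FHL}.

Let $I$ be an intertwining operator of type $M\times N\to W$. For $X\subset M$
and $Z\subset N$, let $X\cdot Z$ be the span of the coefficients of all
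$I(u,z)v$ with $u\in X$ and $v\in Z$. The next lemma is standard (cf.\
\cite[Proposition 4.1]{DM1}, \cite[Proposition 11.9]{DL}).

\begin{lem}\label{span}
Let $0\ne u\in M$ and $0\ne v\in N$.
\\
(i) $M\cdot v$ is a submodule of $W$. If $N$ is irreducible, it equals
$M\cdot N$.
\\
(ii) If $M$ and $N$ are irreducible and $I\ne0$, then $I(u,z)v\ne0$.
\end{lem}

\pf
For $a\in A$, $x\in M$ and large $k$ we have the weak associativity
\begin{equation}\label{assoc}
  (z_0+z_2)^kY(a,z_0+z_2)I(x,z_2)v=(z_0+z_2)^kI(Y(a,z_0)x,z_2)v .
\end{equation}
Hence $M\cdot v$ and $\{x\in M\mid I(x,z)v=0\}$ are submodules. By the
commutator formula, so is $\{y\in N\mid M\cdot y\subset M\cdot v\}$. This gives
(i), and then (ii).
\qed
\medskip

The map $f\mapsto f\circ I$ is injective on homomorphisms defined on $M\cdot N$.
So if $A$ is rational and $M\times N$ is a single irreducible module, then
\begin{equation}\label{single}
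  M\cdot N=0\quad\text{or}\quad M\cdot N\simeq M\times N .
\end{equation}

From Zhu's theory we use only the following statement. The representation in it
is the one on the span of the one-point trace functions, which are linearly
independent.

\begin{thm}[\cite{Z}, \cite{DLM}]\label{zhu}
Let $A$ be rational and $C_2$-cofinite of central charge $c$, with $k$
inequivalent irreducible modules, of top weights $h_1,\dots,h_k$. There is a
representation $\rho:\SL_2(\Z)\to\mathrm{GL}_k(\C)$ with
$\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)
=\mathrm{diag}\big(e^{2\pi i(h_j-c/24)}\big)$.
\end{thm}

\subsection{Framed VOA}\label{sec:frame}

The VOA $L_0$ is rational, with irreducible modules $L_0,L_{1/2},L_{1/16}$ and
fusion rules \cite{DMZ}
\begin{equation}\label{ising}
\begin{gathered}
  L_{1/2}\times L_{1/2}=L_0,\qquad L_{1/2}\times L_{1/16}=L_{1/16},\\
  L_{1/16}\times L_{1/16}=L_0+L_{1/2}.
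\end{gathered}
\end{equation}
If $A$ is rational, then so is $L_0\otimes A$, and its irreducible modules are
the $L_h\otimes M$ with $M$ irreducible. The space of intertwining operators
among three modules of the form $L_h\otimes M$ is the tensor product of the
spaces for the two factors (\cite{DMZ}, \cite[Theorem 2.10]{ADL}).

Thus the irreducible modules of $F=L_0^{\otimes n}$ are the
$X=L_{h_1}\otimes\dots\otimes L_{h_n}$. The \emph{word} of $X$ is
$w(X)=\{i\mid h_i=1/16\}$. We identify subsets of $\{1,\dots,n\}$ with vectors
in $\Z_2^n$. For a subset $\gamma$, let $F_\gamma$ be the module with $h_i=1/2$
for $i\in\gamma$ and $h_i=0$ otherwise. Write $h(X)$ for the top weight of $X$.
From \eqref{ising} we read off:
\begin{itemize}
\item[(F1)] Every term of $X\times Z$ has word $w(X)+w(Z)$.
\item[(F2)] $X\times F_\gamma$ is irreducible, and equals $F_\gamma$ only if
$X\simeq F$.
\item[(F3)] $h(X\times F_\gamma)\equiv h(X)+h(F_\gamma)+\frac12|\gamma\cap w(X)|
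\pmod{\Z}$.
\end{itemize}

A simple VOA $A$ is \emph{framed} if its Virasoro vector is a sum
$e^1+\dots+e^n$ of mutually commuting Ising vectors, called a \emph{frame}. They
generate a copy of $F$, over which every $A$-module has finite length. The
\emph{structure codes} are
$$
  D=\{\gamma\mid F_\gamma\text{ occurs in }A\},\qquad
  S=\{w(X)\mid X\text{ occurs in }A\}.
$$

\begin{thm}[{\cite[Section 2]{DGH}}]\label{dgh}
Let $A$ be a framed VOA. Then $D$ and $S$ are linear codes, the module $F$
occurs in $A$ exactly once, and $A$ is regular. In particular $A$ is rational
and, by \cite{Li}, $C_2$-cofinite.
\end{thm}

\section{Commutant subalgebra}

In this section $V$ is a framed VOA with frame $e^1,\dots,e^n$ and $D=S^\perp$,
and $e=e^1$. We abbreviate
$$
  U=T_e(0),\qquad J=T_e(1/2),\qquad R=T_e(1/16).
$$
The weights of $V$ are integers, so those of $U$, $J$, $R$ lie in $\Z$,
$\frac12+\Z$, $-\frac1{16}+\Z$ respectively. For the same reason $D$ is even and
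$\{1\}\notin S$. As $S=D^\perp$, the first fact gives $\{1,\dots,n\}\in S$, so
that $R\ne0$ and $16$ divides $n$. The second shows that some word of $D$
contains $1$, so that $J\neq0$.

By Lemma \ref{span}, $V\cdot v=V$ for all $v\ne0$. In view of \eqref{ising},
this shows that $V_e(0)$ and $V_e(1/2)$ are irreducible over $V_e(0)$, that
$V^-$ is irreducible over $V^+$, and that every component
$V_e(h)\times V_e(h')\to V_e(h'')$ of $Y$ allowed by \eqref{ising} is nonzero.
In particular $U$ is a framed VOA with frame $e^2,\dots,e^n$, and $J$ is an
irreducible $U$-module.

From now on $F\simeq L_0^{\otimes(n-1)}$ is the subalgebra generated by
$e^2,\dots,e^n$, and words of $F$-modules are subsets of $\Omega=\{2,\dots,n\}$.
For $\gamma\subset\Omega$ we have
\begin{equation}\label{occur}
  F_\gamma\text{ occurs in }U\iff\gamma\in D,\qquad
  F_\gamma\text{ occurs in }J\iff\gamma+\{1\}\in D.
\end{equation}
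In particular, $J$ contains some $F_\gamma$.

\subsection{Irreducible modules}

\begin{lem}\label{graph}
If two irreducible $U$-modules $M$ and $N$ both contain $F_\gamma$, then
$M\simeq N$.
\end{lem}

\pf
Let $X\simeq F_\gamma$ be a diagonal copy in $M\oplus N$, and consider the
submodule $W=U\cdot X$. Since $F$ occurs only once in $U$, (F2) and
\eqref{single} show that $F_\gamma$ occurs only once in $W$. So $W$ is a proper
submodule of $M\oplus N$. It projects onto both summands, hence it is the graph
of an isomorphism.
\qed

\begin{lem}\label{words}
An irreducible $U$-module $M$ is isomorphic to $U$ or $J$, or else it contains
$L_{1/16}^{\otimes(n-1)}$.
\end{lem}

\pf
Let $D_0\subset D$ and $S_0\subset S$ consist of the words not containing $1$.
In $\Z_2^n$ we have $D_0^\perp=S+\la\{1\}\ra$ and $S_0^\perp=D+\la\{1\}\ra$.

Every $\alpha\in S_0$ is the word of an irreducible $F$-submodule $Z_\alpha$ of
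$U$. Indeed, $V$ contains some $L_h\otimes Z$ with $w(Z)=\alpha$ and
$h\in\{0,1/2\}$. If $h=1/2$, we multiply it by a submodule
$L_{1/2}\otimes F_\gamma$ of $V_e(1/2)$. The product is nonzero by Lemma
\ref{span}, lies in $V_e(0)$ and has the same word.

Let $Z\subset U$ and $X\subset M$ be irreducible $F$-submodules. Then
$Z\cdot X\ne0$ by Lemma \ref{span}. Its weights lie in $h(X)+\Z$, and
$h(Z)\in\Z$. So (F3) gives:
\begin{itemize}
\item[($*$)] if one of $Z$, $X$ is isomorphic to $F_\gamma$, then $\gamma$ is
orthogonal to the word of the other.
\end{itemize}
Fix $X$ and put $\beta=w(X)$. By \eqref{occur} and ($*$) we have
$\beta\in D_0^\perp$, which leaves two cases.

If $\beta+\{1\}\in S$, then adding $\{1,\dots,n\}$ gives $\Omega+\beta\in S_0$.
By (F1), the constituents of $Z_{\Omega+\beta}\cdot X$ have word $\Omega$, so
$M$ contains $L_{1/16}^{\otimes(n-1)}$.

If $\beta\in S$, then the constituents of $Z_\beta\cdot X$ have empty word, so
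$M$ contains some $F_\gamma$. By ($*$) we have
$\gamma\in S_0^\perp=D+\la\{1\}\ra$. Thus $F_\gamma$ occurs in $U$ or $J$ by
\eqref{occur}, and Lemma \ref{graph} applies.
\qed

\begin{prop}\label{count}
The VOA $U$ has exactly three irreducible modules.
\end{prop}

\pf
Let $r$ be the number of irreducible modules other than $U$ and $J$. By Lemma
\ref{words} their weights lie in $(n-1)/16+\Z$. The central charge of $U$ is
$(n-1)/2$. Put $\zeta=e^{-2\pi i(n-1)/48}$; then $\zeta^{24}=-1$, as $n$ is
even. Theorems \ref{zhu} and \ref{dgh} give a representation $\rho$ of
$\SL_2(\Z)$ on $\C^{r+2}$ with
$$
  P:=\rho\begin{pmatrix}1&1\\0&1\end{pmatrix}
  =\mathrm{diag}(\zeta,-\zeta,\underbrace{\zeta^{-2},\dots,\zeta^{-2}}_{r}).
$$
Let $Q=\rho\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. These
two elements of $\SL_2(\Z)$ are conjugate and their product has order $6$. Hence
$Q$ is conjugate to $P$, and $(PQ)^6=1$.

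Taking determinants, we get $1=(\det P)^{12}=\zeta^{24(1-r)}$, so $r$ is odd. On
the intersection of the $\zeta^{-2}$-eigenspaces of $P$ and $Q$, the operator
$(PQ)^6$ acts as $\zeta^{-24}=-1$. So this intersection is zero, and
$2r\le r+2$. Therefore $r=1$.
\qed

\begin{rem}
Restricting the words of a module by integrality of weights, as in Lemma
\ref{words}, is the familiar way of proving that a framed VOA is holomorphic;
see Dong \cite{D} and Miyamoto \cite{M2}. Determinant and eigenspace arguments
are likewise familiar for representations of $\SL_2(\Z)$ and of the braid group
$B_3$ (cf.\ \cite{TW}). What we add is that, combined with Lemma \ref{graph},
they suffice to count the modules.
\end{rem}

\subsection{Fusion rules}

Let $K$ be the third irreducible $U$-module. The weights of $U$, $J$ and $K$ lie
in three different classes modulo $\Z$. Hence each of them is isomorphic to its
contragredient and to its conjugate under any automorphism of $U$. By the
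weights again, $R\simeq K\otimes\C^m$ for some $m\ge1$.

\begin{prop}\label{fusion}
We have $J\times J=U$, $J\times K=K$ and $K\times K=U+J$. Moreover $R\simeq K$.
\end{prop}

\pf
Let $\ell$ denote length as an $F$-module, extended additively to formal sums.
We claim that, for every irreducible $U$-module $N$,
\begin{equation}\label{length}
  \ell(N\times J)\le\ell(N).
\end{equation}
For each irreducible $W_i$ take $k_i$ linearly independent intertwining
operators of type $N\times J\to W_i$, and combine them into one with target
$W=\bigoplus_iW_i^{\oplus k_i}$. Then $N\cdot J=W$, since a nonzero homomorphism
$W\to W_i$ vanishing on $N\cdot J$ would give a linear relation. Choose
$X\simeq F_\gamma$ in $J$. By Lemma \ref{span} we have $W=N\cdot X$, so
$\ell(W)\le\ell(N)$ by (F2) and \eqref{single}. This proves \eqref{length}.

The nonzero components of $Y$ show that $U$ occurs in $J\times J$ and that $K$
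occurs in $K\times J$. Also $\ell(J)\le\ell(U)$, by \eqref{length} with $N=U$.
Now \eqref{length} leaves no room for further terms, so $J\times J=U$ and
$K\times J=K$.

By the symmetry of the fusion rules, $U$ and $J$ each occur once in $K\times K$.
Suppose there were a nonzero intertwining operator of type $K\times K\to K$.
Take both arguments in $L_{1/16}^{\otimes(n-1)}\subset K$. By Lemma \ref{span}
and (F1), $K$ would contain some $F_\gamma$. This is impossible, as $K$ has no
weight in $\frac12\Z$. So $K\times K=U+J$.

Finally, write $V^-=(L_{1/16}\otimes K)\otimes\C^m$, with $V_e(0)$ acting on the
first factor. Since $\NN_{J,K}^K=1$, the action of $V_e(1/2)$ has the form
$I(\cdot,z)\otimes\phi$ for a single $\phi\in\mathrm{End}(\C^m)$. If $x$ is an
eigenvector of $\phi$, then $(L_{1/16}\otimes K)\otimes x$ is a $V^+$-submodule.
As $V^-$ is irreducible, $m=1$.
\qed
\medskip

This proves (i) and (ii) of Theorem \ref{A}.

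\subsection{One point stabilizer}

\begin{lem}\label{unique}
Let $Y'$ be a simple VOA structure on the space $V$, with the same vacuum and
Virasoro vector as $Y$, such that $Y'(x,z)=Y(x,z)$ for all $x\in V_e(0)$. Then
there is an isomorphism $(V,Y')\to(V,Y)$ which is the identity on $V_e(0)$.
\end{lem}

\pf
By skew-symmetry, $Y'$ and $Y$ agree when either argument lies in $V_e(0)$. By
Proposition \ref{fusion}, the $V_e(h)$ are irreducible $V_e(0)$-modules, and
each space of intertwining operators among them is spanned by the corresponding
component of $Y$. So $Y'$ is obtained by multiplying the remaining components of
$Y$ by scalars:
$$
\begin{array}{llll}
  V_e(1/2)\times V_e(1/2)\to V_e(0) &\text{by }a,\qquad&
  V_e(1/2)\times V^-\to V^- &\text{by }b,\\[1mm]
  V^-\times V^-\to V_e(0) &\text{by }c,&
  V^-\times V^-\to V_e(1/2) &\text{by }d.
\end{array}
$$
By skew-symmetry the scalar for $V^-\times V_e(1/2)\to V^-$ is also $b$. Since
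$Y'$ is simple, Lemma \ref{span} (i) gives $a,c\ne0$.

Take nonzero $u\in V_e(1/2)$ and $v\in V^-$. For $y\in V$ and large $k$, both
$Y$ and $Y'$ satisfy
$$
  (z_1-z_2)^kY(u,z_1)Y(v,z_2)y=(z_1-z_2)^kY(v,z_2)Y(u,z_1)y .
$$
Comparing the two identities for $0\ne y\in V_e(1/2)$ gives $b^2=a$. Comparing
their $V_e(1/2)$-components for $0\ne y\in V^-$ gives $c=bd$. In both cases the
series compared are nonzero, by Lemma \ref{span} (ii) applied to the lowest
power of $z_2$ on the left. It follows that the map acting as $1$, $b$,
$\sqrt c$ on $V_e(0)$, $V_e(1/2)$, $V^-$ is the required isomorphism.
\qed

\begin{thm}\label{stab}
The restriction map $C_{\aut(V)}(e)\to\aut(U)$ is surjective, with kernel
$\la\tau_e\ra$.
\end{thm}

\pf
Let $g\in\aut(U)$. Each $T_e(h)$ is isomorphic to its $g$-conjugate, so there
are linear bijections $g_h$ of $T_e(h)$, with $g_0=g$, such that
$g_hY(x,z)=Y(gx,z)g_h$ for $x\in U$. Put $G=\bigoplus_h1\otimes g_h$ and
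$Y'(v,z)=G^{-1}Y(Gv,z)G$. Then $G$ is an isomorphism $(V,Y')\to(V,Y)$. Lemma
\ref{unique} provides another one, $\varphi$, which is the identity on $V_e(0)$.
So $G\varphi^{-1}$ is an automorphism of $V$ which fixes $e$ and extends $g$.

An element of the kernel is trivial on $V_e(0)$. By Schur's lemma it acts on
$V_e(1/2)$ and $V^-$ by scalars $s$ and $t$. The components
$V_e(1/2)\times V^-\to V^-$ and $V^-\times V^-\to V_e(0)$ give $s=1$ and
$t^2=1$.
\qed
\medskip

The proof of Theorem \ref{A} is complete.

\begin{rem}
Lifting automorphisms by means of the uniqueness of a VOA structure is
Shimakura's idea \cite{Sh}, and uniqueness by rescaling is standard for simple
current extensions \cite{DM2}. In \cite{Y} one lifts first to $V^+$ and then to
$V$. This leaves an index of at most two, which is settled by assuming that
$C_{\aut(V)}(e)/\la\tau_e\ra$ is simple or of odd order. Rescaling both summands
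at once makes that assumption unnecessary here. On the other hand, the general
criterion \cite[Theorem 1]{Y} does not require a frame.
\end{rem}

\section{The baby-monster SVOA}

Now let $V=V^\natural$. We quote two facts.
\begin{itemize}
\item[(M1)] $V^\natural$ has a frame with $n=48$ and $D=S^\perp$
\cite[Theorem 5.8]{DGH}.
\item[(M2)] $\aut(V^\natural)=\M$ \cite{FLM}. The map $e\mapsto\tau_e$ is a
bijection from the Ising vectors onto the class 2A (\cite{C}, \cite{M1},
\cite[Lemma 3]{Ho2}), and $C_\M(\tau_e)/\la\tau_e\ra\simeq\B$ \cite{ATLAS}.
\end{itemize}
Since $\tau_{ge}=g\tau_eg^{-1}$, (M2) shows that $C_\M(e)=C_\M(\tau_e)$ and that
all Ising vectors are conjugate. So we may take $e$ in the frame of (M1).

We recall the SVOA structure of $\VB$ \cite{Ho1,Y}. Let $E=L_0\oplus L_{1/2}$ be
the SVOA of one free fermion $\psi(z)=\sum_{j\in\frac12+\Z}\psi_jz^{-j-1/2}$. The
vertex operator map $Y_{\VB}$ is made up of the $\VB^0$-intertwining operators
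determined by the factorization on $V^+$
\begin{equation}\label{factor}
  Y(x\otimes u,z)(y\otimes v)=Y_E(x,z)y\otimes Y_{\VB}(u,z)v .
\end{equation}

\begin{rem}
The only SVOA axiom which is not immediate from \eqref{factor} is the locality
of two odd fields. For $y=\vac$ or $\psi_{-1/2}\vac$, the coefficient of
$\psi_{-5/2}\psi_{-3/2}y$ in $\psi(z_1)\psi(z_2)y$ is the antisymmetric
polynomial $z_1z_2(z_1-z_2)$. Taking this coefficient in the locality relation
of $V^+$ gives the locality of odd fields, with the required sign.
\end{rem}

\noindent\textbf{Proof of Theorem \ref{B}:}\quad
Parts (2) and (3), and the isomorphism $\aut(\VB^0)\simeq\B$, follow from
Theorem \ref{A}, (M1) and (M2). An element of $C_\M(e)$ acts only on the second
factor of each $L_h\otimes T_e(h)$, so it preserves $Y_{\VB}$ by \eqref{factor}.
As $\tau_e$ acts trivially on $\VB$, the restriction map
$\aut(\VB)\to\aut(\VB^0)\simeq\B$ is a split surjection. By Schur's lemma its
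kernel consists of the maps acting on $\VB^1$ by a scalar $s$ with $s^2=1$. This
kernel is central of order two, so $\aut(\VB)\simeq2\times\B$.
\qed
\medskip

\noindent\textbf{Proof of Corollary \ref{C1}:}\quad
An extension of $\sigma_e$ would lie in the kernel $\la\tau_e\ra$ of Theorem
\ref{stab}. But $\tau_e$ is trivial on $V_e(1/2)\ne0$.
\qed
\medskip

\noindent\textbf{Proof of Corollary \ref{C2}:}\quad
By \cite{DLM}, $V^\natural$ has a unique irreducible $\tau_e$-twisted module
$W$. Over $V_e(0)$ it is a direct sum of modules $[h,k]:=L_h\otimes T_e(k)$,
whose weights lie in $h-k+\Z$. Let $X\simeq[h,k]$ be a summand. The proof of
Lemma \ref{span}, with the twisted form of \eqref{assoc}, shows that
$$
  W=X+V_e(1/2)\cdot X+V^-\cdot X
$$
and that all three terms are nonzero. The modes of $V^+$ shift weights by
integers, and those of $V^-$ by elements of $\frac12+\Z$.

We apply \eqref{single} and Theorem \ref{B} (3). If exactly one of $h,k$ is
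$1/16$, the weights of $V_e(1/2)\cdot X$ differ from those of $X$ by $1/2$
modulo $\Z$, which is impossible. If $h=k\ne1/16$, then $X$ and
$V^-\cdot X\simeq[1/16,1/16]$ both have integral weights, which is also
impossible. So only $[1/2,0]$, $[0,1/2]$ and $[1/16,1/16]$ can occur. Not all
weights of $W$ are integral, so we may choose $X$ to be one of the first two.
Then $V_e(1/2)\cdot X$ is the other one, and $V^-\cdot X\simeq[1/16,1/16]$.
\qed
\medskip

\noindent\textbf{Proof of Corollary \ref{C3}:}\quad
By Corollary \ref{C2}, we may identify the integral weight part $W^0$ of $W$
with $V^-$ as a $V_e(0)$-module. Since $\NN_{J,K}^K=1$, the space $V_e(1/2)$
acts on $W^0$ by $bY(\cdot,z)$ for a scalar $b$. Applying \eqref{assoc} to two
vectors of $V_e(1/2)$, on $W^0$ and on $V^-$, gives $b^2=1$. Hence the
$V^+$-module $W^0$ is the conjugate of $V^-$ by some $\theta\in\{1,\sigma_e\}$.
Transporting the structure of $V^\natural$ along $\theta\oplus\mathrm{id}$ makes
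$V^+\oplus W^0$ a simple VOA extending its $V^+$-module structure. By Lemma
\ref{unique}, every such VOA is isomorphic to $V^\natural$.
\qed

\begin{thebibliography}{ATLAS}
\small

\bibitem[ADL]{ADL} T. Abe, C. Dong and H. Li, Fusion rules for the vertex
operator algebras $M(1)^+$ and $V_L^+$, \emph{Comm. Math. Phys.} \textbf{253}
(2005), 171--219.

\bibitem[ATLAS]{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker
and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem[C]{C} J. H. Conway, A simple construction for the Fischer--Griess
monster group, \emph{Invent. Math.} \textbf{79} (1985), 513--540.

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Gluing vertex algebras,
\emph{Adv. Math.} \textbf{396} (2022), 108174.

\bibitem[D]{D} C. Dong, Representations of the moonshine module vertex operator
algebra, \emph{Contemp. Math.} \textbf{175} (1994), 27--36.

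\bibitem[DGH]{DGH} C. Dong, R. L. Griess Jr. and G. H\"ohn, Framed vertex
operator algebras, codes and the moonshine module, \emph{Comm. Math. Phys.}
\textbf{193} (1998), 407--448; arXiv:q-alg/9707008.

\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized Vertex Algebras and
Relative Vertex Operators}, Progress in Math. \textbf{112}, Birkh\"auser, 1993.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Modular-invariance of trace
functions in orbifold theory and generalized moonshine, \emph{Comm. Math. Phys.}
\textbf{214} (2000), 1--56; arXiv:q-alg/9703016.

\bibitem[DM1]{DM1} C. Dong and G. Mason, On quantum Galois theory, \emph{Duke
Math. J.} \textbf{86} (1997), 305--321.

\bibitem[DM2]{DM2} C. Dong and G. Mason, Rational vertex operator algebras and
the effective central charge, \emph{Int. Math. Res. Not.} (2004), 2989--3008.

\bibitem[DMZ]{DMZ} C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro
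algebra and the moonshine module, \emph{Proc. Sympos. Pure Math.} \textbf{56},
Part 2 (1994), 295--316.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.}
\textbf{104} (1993).

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator
Algebras and the Monster}, Academic Press, 1988.

\bibitem[Ho1]{Ho1} G. H\"ohn, \emph{Selbstduale Vertexoperatorsuperalgebren und
das Babymonster}, thesis, Bonn, 1995; arXiv:0706.0236.

\bibitem[Ho2]{Ho2} G. H\"ohn, The group of symmetries of the shorter Moonshine
module, \emph{Abh. Math. Semin. Univ. Hambg.} \textbf{80} (2010), 275--283;
arXiv:math/0210076.

\bibitem[HM]{HM} G. H\"ohn and S. M\"oller, Classification of self-dual vertex
operator superalgebras of central charge at most 24, arXiv:2303.17190.

\bibitem[H1]{H1} Y.-Z. Huang, Vertex operator algebras and the Verlinde
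conjecture, \emph{Commun. Contemp. Math.} \textbf{10} (2008), 103--154.

\bibitem[H2]{H2} Y.-Z. Huang, Rigidity and modularity of vertex tensor
categories, \emph{Commun. Contemp. Math.} \textbf{10} (2008), 871--911.

\bibitem[KM]{KM} M. Krauel and M. Miyamoto, A modular invariance property of
multivariable trace functions for regular vertex operator algebras, \emph{J.
Algebra} \textbf{444} (2015), 124--142; arXiv:1501.00124.

\bibitem[Li]{Li} H. Li, Some finiteness properties of regular vertex operator
algebras, \emph{J. Algebra} \textbf{212} (1999), 495--514.

\bibitem[Lin]{Lin} X. Lin, Mirror extensions of rational vertex operator
algebras, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 3821--3840;
arXiv:1411.6742.

\bibitem[M1]{M1} M. Miyamoto, Griess algebras and conformal vectors in vertex
operator algebras, \emph{J. Algebra} \textbf{179} (1996), 523--548.

\bibitem[M2]{M2} M. Miyamoto, A new construction of the moonshine vertex
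operator algebra over the real number field, \emph{Ann. of Math.} \textbf{159}
(2004), 535--596.

\bibitem[Sh]{Sh} H. Shimakura, The automorphism group of the vertex operator
algebra $V_L^+$ for an even lattice $L$ without roots, \emph{J. Algebra}
\textbf{280} (2004), 29--57.

\bibitem[TW]{TW} I. Tuba and H. Wenzl, Representations of the braid group $B_3$
and of $\SL(2,\Z)$, \emph{Pacific J. Math.} \textbf{197} (2001), 491--510.

\bibitem[Tu]{Tu} M. P. Tuite, On the relationship between monstrous moonshine
and the uniqueness of the moonshine module, \emph{Comm. Math. Phys.}
\textbf{166} (1995), 495--532.

\bibitem[Y]{Y} H. Yamauchi, 2A-orbifold construction and the baby-monster vertex
operator superalgebra, \emph{J. Algebra} \textbf{284} (2005), 645--668;
arXiv:math/0312164.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator
algebras, \emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

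\end{thebibliography}

\end{document}
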